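\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bg}[1]{\mathbf{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cusp}{\operatorname{Irr}_{\mathrm{cusp}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\NNN}{\operatorname{N}}
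\newcommand{\Cent}{\operatorname{C}}
\newcommand{\Zent}{\operatorname{Z}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\GL}{\operatorname{GL}}

\title{On the Inductive Alperin-McKay Conditions for Symplectic Groups:\\ A Short Proof for Odd Primes Dividing $q-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cabanes, Schaeffer Fry and Sp\"ath proved that the simple groups $\PSp_{2n}(q)$, for odd $q$, satisfy the inductive Alperin-McKay conditions at the primes $\ell\geq 5$ dividing $q-1$. We give a short proof, valid also for $\ell=3$, which rests on ordinary Harish-Chandra theory, Tits' deformation theorem and textbook facts about blocks. All the conditions involving automorphisms are obtained by deforming a single Hecke algebra. Heights and defect groups are then compared by means of a congruence for Harish-Chandra restriction.
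\vspace{0.25cm}

\noindent\textit{Mathematics Subject Classification:} 20C15, 20C20, 20C33
\end{abstract}

\section{Introduction}

For a finite group and a prime $\ell$, the Alperin-McKay conjecture predicts that Brauer correspondence preserves the number of height-zero characters in an $\ell$-block. Summing over the blocks of maximal defect gives the McKay conjecture. In \cite{Sp13}, Sp\"ath reduced the Alperin-McKay conjecture to ``inductive'' conditions on the covering groups of the finite simple groups. These ask for a bijection of height-zero characters that is compatible with automorphisms, with extensions of characters, and with the blocks of those extensions.

For $\PSp_{2n}(q)$ with $q$ odd and $\ell\geq5$ dividing $q-1$, the conditions were verified by Cabanes, Schaeffer Fry and Sp\"ath \cite{CSS}. Their proof determines the height-zero characters using the classification of blocks \cite{CE99}, Jordan decomposition, generic degrees and the Morita equivalences of \cite{BDR17}. It then applies a criterion from \cite{BS20}. This requires equivariant extension maps for Levi subgroups, the results of \cite{MS16}, and the action of automorphisms on $\Irr(\Sp_{2n}(q))$ found in \cite{CS17,Tay18}. Later, Brough and Ruhstorfer \cite{BR23} treated all $\ell\geq 5$ not dividing $q$, combining $d$-Harish-Chandra theory with the reduction to isolated blocks in \cite{Ruh21} and the local computations in \cite{Bro22}.

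The present paper proves the theorem of \cite{CSS} without any of these tools, and includes the prime $3$.

\begin{theorem}\label{thm:main}
Let $n\geq 2$, let $q$ be an odd prime power, and let $\ell$ be an odd prime dividing $q-1$. Then the inductive Alperin-McKay conditions of \cite[7.2]{Sp13} hold for $\PSp_{2n}(q)$ and $\ell$.
\end{theorem}

As in \cite{CSS,MS16}, the local subgroup is the normalizer $N$ of a split Levi subgroup $L$, and the bijection comes from Hecke algebras. There are two simplifications. First, we form the Hecke algebra in a group that induces all automorphisms. It is a deformation of the twisted group algebra that governs the local Clifford theory. The same cocycle therefore occurs on both sides, and neither this cocycle nor any stabilizer of a character has to be computed. Since the deformation is trivial modulo $\ell$, it also gives the conditions on blocks. Second, corresponding characters are congruent on $L$, and height zero can be recognized from character values modulo $\ell$. This replaces both the classification of blocks and the degree formulas.

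Several ideas are borrowed. Sections \ref{sec:inter} and \ref{sec:hecke} are the analysis of Howlett and Lehrer \cite{HL80}, written out so that it covers automorphisms. The formulation through chambers is the one customary for $p$-adic groups, where similar crossed products occur, see \cite{Sol20,AFMO24}. Comparing Hecke algebras with group algebras modulo a divisor of $q-1$ goes back at least to Puig \cite{Pui90}. Lemma \ref{lem:brauer} is a classical observation of Brauer, and the commutator argument in Proposition \ref{prop:height} follows Cabanes \cite{Cab94}.

Section \ref{sec:bij} constructs the bijection for split reductive groups, with no assumption on heights. Section \ref{sec:height} shows that in type $\sf C$ it matches the height-zero characters with a given defect group. Section \ref{sec:iam} recalls the inductive conditions, which are then checked in Section \ref{sec:proof}.

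\subsection{Notation and standard facts on blocks}

Throughout, $\ell$ is an odd prime and blocks are $\ell$-blocks. Characters take values in $\KK:=\ov{\mathbb Q}_\ell\cong\mathbb C$, whose valuation ring $\cO$ has maximal ideal $\fm$. Congruences are modulo $\fm$ unless stated otherwise. Subscripts denote stabilizers, and a group in superscript denotes fixed points under conjugation.

Let $X$ be a finite group and $\chi\in\Irr(X)$. We write $b_X(\chi)$ for the block of $\chi$, and $\omega_\chi(\sigma):=\chi(\sigma)/\chi(1)$ for $\sigma\in\KK X$. The set of height-zero characters in the blocks with defect group $D$ is $\Irr_0(X\mid D)$. For $U\leq X$ we put $e_U:=|U|^{-1}\sum_{u\in U}u$. For an $\ell$-subgroup $Z$, the linear map $\Br_Z\colon\cO X\to\cO\Cent_X(Z)$ deletes the group elements outside $\Cent_X(Z)$. We use the following facts from \cite[Chapters 4 and 9]{Nav98}.
\begin{enumerate}[label=(B\arabic*)]
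\item Let $Z$ be an $\ell$-subgroup, $Y=\NNN_X(Z)$ and $\chi'\in\Irr(Y)$. Then $b_Y(\chi')^X$ is defined. It equals $b_X(\chi)$ if and only if $\omega_\chi(\sigma)\equiv\omega_{\chi'}(\Br_Z(\sigma))$ for all $\sigma\in\Zent(\cO X)$.
\item In the same situation, a defect group $D$ of $b_Y(\chi')$ contains $Z$ and lies in a defect group of $b_Y(\chi')^X$. If $\NNN_X(D)\leq Y$, then $D$ is a defect group of $b_Y(\chi')^X$, by Brauer's first main theorem.
\item If $D$ is a defect group of $b_X(\chi)$, there is some $g\in X$ such that $D$ is a Sylow $\ell$-subgroup of $\Cent_X(g)$ and $[X:\Cent_X(g)]\,\chi(g)/\chi(1)\not\equiv0$.
\item If $D$ is a defect group of $b_X(\chi)$ and $Y\lhd X$, then some irreducible constituent of $\chi|_Y$ lies in a block with defect group $D\cap Y$.
\end{enumerate}

\section{Constructing the Bijection by Deformation}\label{sec:bij}

In this section we attach to each split Levi subgroup a bijection of characters that respects automorphisms, extensions and blocks (see Theorem \ref{thm:bij}).

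\subsection*{The Framework}

Let $\bg G$ be a connected reductive group over $\F_q$ with a split maximal torus $\bg T$, and assume $\ell\mid q-1$. Groups of $\F_q$-points are denoted by the corresponding ordinary letters. Let $\bg L\geq\bg T$ be a Levi subgroup, and let $Z=Z_L$ be the group of rational elements of order dividing $\ell$ in $\Zent(\bg L)$. We assume that
\begin{equation}\label{eq:cent}
\Cent_{\bg G}(Z)=\bg L ,
\end{equation}
so that $N:=\NNN_G(\bg L)=\NNN_G(Z)$. Let $K$ be a finite group acting on $G$, not necessarily faithfully, and stabilizing $T$, $Z$ and every root subgroup. Put
\[A:=G\rtimes K\qquad\text{and}\qquad \wh N:=\NNN_A(Z)=N\rtimes K .\]

Let $R_L^G$ and ${}^*\!R_L^G$ denote Harish-Chandra induction and restriction, and $\cusp(L)$ the set of cuspidal irreducible characters of $L$. We write $\Irr(G,L)$ for the set of irreducible constituents of the $R_L^G(\psi)$ with $\psi\in\cusp(L)$, and $\Irr(N,L)$ for the set of irreducible characters of $N$ lying above a member of $\cusp(L)$. Recall from \cite[Chapter 6]{DM91} that $R_L^G$ does not depend on the parabolic subgroup used, that every $\chi\in\Irr(G)$ lies in $\Irr(G,L)$ for some $L$, and that ${}^*\!R_L^G(\chi)$ is then a multiple of the sum over one $N$-orbit in $\cusp(L)$.

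\begin{theorem}\label{thm:bij}
Assume that every $\chi\in\Irr(G)$ extends to $A_\chi$, as is the case when $K=1$. Then there is an $\wh N$-equivariant bijection $\Omega\colon\Irr(G,L)\to\Irr(N,L)$ such that $\chi$ and $\chi':=\Omega(\chi)$ always satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item $\chi'|_L={}^*\!R_L^G(\chi)$.
\item For each extension $\xi$ of $\chi$ to $A_\chi$ there is an extension $\xi'$ of $\chi'$ to $\wh N_\chi$ with
\[\omega_\xi(c)=\omega_{\xi'}(c)\ \text{ for } c\in\Cent_A(G),\qquad
\omega_\xi(\sigma)\equiv\omega_{\xi'}(\Br_Z(\sigma))\ \text{ for }\sigma\in(\cO A_\chi)^G.\]
\item $b_N(\chi')^G=b_G(\chi)$.
\end{enumerate}
\end{theorem}

For the proof, fix $\psi\in\cusp(L)$ with central idempotent $f\in\KK L$. For $G\leq J\leq A$ put
\[W_J:=(\wh N_\psi\cap J)/L\qquad\text{and}\qquad\cH'_J:=\big(f\,\KK[\wh N\cap J]\,f\big)^L=\big(\KK[\wh N_\psi\cap J]\,f\big)^L .\]
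The algebra $\cH'_J$ is graded by $W_J$. Any $a\in\wh N_\psi$ acts on the matrix algebra $\KK Lf$ as conjugation by some unit $m$ of $\KK Lf$, so the component of degree $aL$ is spanned by the unit $am^{-1}$. Thus $\cH'_J$ is a twisted group algebra of $W_J$. Note that $am^{-1}$ and $a$ induce the same automorphism of $\cH'_A$.

\subsection{First Steps: Intertwining Elements}\label{sec:inter}

Let $\fa$ be the real vector space spanned by the cocharacter lattice of $\Zent^\circ(\bg L)$. The roots of $\bg G$ outside $\bg L$ give non-zero linear forms on $\fa$. By a \emph{hyperplane} we mean the kernel of one of these forms, and by a \emph{chamber} a connected component of the complement of the hyperplanes. For a chamber $C$, let $U_C$ be the product of the root subgroups for the roots positive on $C$. The groups $U_CL$ are the parabolic subgroups with Levi complement $L$.

The group $N/L$ acts faithfully on $\fa$ and freely on the set of chambers. As $K$ stabilizes every $U_C$, it centralizes $N/L$. Letting $K$ act trivially on $\fa$, we obtain an action of $\wh N/L$ with $aU_Ca^{-1}=U_{aC}$.

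\begin{lemma}\label{lem:support}
Let $U=U_C$ and $e=e_Uf$, and let $g\in A$.
\begin{enumerate}[label=(\alph*)]
\item Either $ege=0$, or $ege=e_U\,af\,e_U$ for some $a\in\wh N_\psi\cap UgU$.
\item The element $ege$ is unchanged when $g$ is replaced by a $Z$-conjugate.
\item The map $x\mapsto e_Uxe_U$ is injective on $\KK\wh N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Bruhat decomposition, $UgU$ contains an element $a=l\dot wl'k$ with $l,l'\in L$, $\dot w\in\NNN_G(\bg T)$ and $k\in K$. If $\dot w\notin N$, then $L\cap\dot wU\dot w^{-1}$ is the unipotent radical of a proper parabolic subgroup of $L$. Cuspidality gives $f\dot we_U=0$, so $ege=0$. Otherwise $a\in\wh N$, and $faf$ is $af$ or $0$ according as $a$ fixes $\psi$ or not.

(b) For $z\in Z$ we have $ze=ez=\omega_\psi(z)e$.

(c) We show that distinct elements of $\wh N$ lie in distinct $(U,U)$-double cosets. If $a,a'\in\wh N$ and $a'\in UaU$, then $a'a^{-1}\in U_CU_{aC}\subseteq U_CU_{-C}$. Write $a'a^{-1}=uu'$ accordingly. This element normalizes $Z$, so $u^{-1}Zu=u'Zu'^{-1}$ lies in $U_CL\cap U_{-C}L=L$. Hence $[u,Z]\leq U_C\cap L=1$, and $u=1$ by \eqref{eq:cent}. Likewise $u'=1$.
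\end{proof}

By Hensel's lemma there is some $v\in1+\ell\mathbb Z_\ell$ with $v^2=q$. Let $d(C,C')$ be the number of roots that are positive on $C$ and negative on $C'$. Write $e_C:=e_{U_C}$ and define
\[j(C,C'):=v^{d(C,C')}\,e_Ce_{C'}f\in\KK G .\]
If $x\in\cH'_A$ has degree $w$, then $x\,j(C,C')=j(wC,wC')\,x$.

\begin{lemma}\label{lem:rankone}
To each hyperplane $\fh$ one can attach an element $y_\fh\in\cH'_G\cap\ell\,\cO N_\psi f$ such that:
\begin{enumerate}[label=(\alph*)]
\item if $y_\fh\neq0$, then $W_G$ contains a reflection $s_\fh$ in $\fh$, and $y_\fh$ has degree $s_\fh$;
\item $xy_\fh x^{-1}=y_{w\fh}$ whenever $0\neq x\in\cH'_A$ has degree $w$;
\item $j(C,C')j(C',C)=j(C,C)+j(C,C')y_\fh$ whenever $C,C'$ are adjacent chambers separated by $\fh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bg M\geq\bg L$ be the Levi subgroup whose roots are those vanishing on $\fh$. The two sides of $\fh$ give opposite parabolic subgroups $U^+L$ and $U^-L$ of $M$. Put $|U^\pm|=q^d$ and $e_\pm:=e_{U^\pm}$. The set $U^-\setminus\{1\}$ does not meet $U^+L$, and by \eqref{eq:cent} its $Z$-orbits have length divisible by $\ell$. So Lemma \ref{lem:support}, applied to $M$, gives
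\begin{equation}\label{eq:rankone}
q^de_+e_-e_+f=\sum_{u\in U^-}(e_+f)\,u\,(e_+f)=e_+f+v^d\,e_+ye_+
\end{equation}
for a unique $y\in\KK[M\cap N]$, which lies in $\ell\,\cO N_\psi f$ and is supported outside $L$. By uniqueness, $y$ commutes with $L$. The finite group $(M\cap N)/L$ acts faithfully on $\fa$ and fixes $\fh$ pointwise, so it is trivial or generated by a reflection $s_\fh$. Thus $y$ satisfies (a).

Again by uniqueness, conjugation by $a\in\wh N_\psi$ carries the element $y$ attached to a side of $\fh$ to the element attached to the image of that side under $a$. If $y\neq0$, then $s_\fh$ exchanges the two sides of $\fh$. It acts on $\cH'_A$ as conjugation by $y$, and so fixes $y$. Hence $y_\fh:=y$ does not depend on the side, and (b) follows.

For (c), take $C$ on the positive side. The group $U_0:=U_C\cap U_{C'}$ is normalized by $M$, and $U_C=U^+U_0$ and $U_{C'}=U^-U_0$. Multiply \eqref{eq:rankone} by $e_{U_0}$ and use $y_\fh e_C=e_{C'}y_\fh$.
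\end{proof}

We call $\fh$ \emph{singular} if $y_\fh\neq0$.

\begin{lemma}\label{lem:trans}
If no singular hyperplane separates $C'$ from both $C$ and $C''$, then
\[j(C,C')j(C',C'')=j(C,C'').\]
\end{lemma}

\begin{proof}
Suppose first that no hyperplane at all separates $C'$ from both $C$ and $C''$. Then $d(C,C')+d(C',C'')=d(C,C'')$, and each root positive on $C'$ is positive on $C$ or on $C''$. Comparing orders gives $U_{C'}=(U_{C'}\cap U_C)(U_{C'}\cap U_{C''})$, so $e_Ce_{C'}e_{C''}=e_Ce_{C''}$, as required.

Next suppose that $C'$ and $C''$ are adjacent and separated by $\fh$. By the first case we may assume that $\fh$ also separates $C'$ from $C$, so that $y_\fh=0$. Then $j(C,C')=j(C,C'')j(C'',C')$ by the first case, and Lemma \ref{lem:rankone}(c) gives the claim.

In general, let $C_1$ follow $C'$ in a minimal gallery from $C'$ to $C''$. The two cases above give
\[j(C,C')j(C',C'')=j(C,C')j(C',C_1)j(C_1,C'')=j(C,C_1)j(C_1,C'').\]
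The triple $(C,C_1,C'')$ again satisfies the hypothesis, and we conclude by induction on the length of the gallery.
\end{proof}

\subsection{The Extended Hecke Algebra}\label{sec:hecke}

Fix a chamber $C_0$, and put $U:=U_{C_0}$ and $e:=e_Uf$. For $G\leq J\leq A$ let $\cH_J:=(e\,\KK J\,e)^L$. By Lemma \ref{lem:support}, there is a linear bijection $\tau\colon\cH'_J\to\cH_J$ given on elements $x$ of degree $w$ by
\[\tau(x):=j(C_0,wC_0)\,x=v^{d(C_0,wC_0)}\,e_Uxe_U .\]

The set of singular hyperplanes is $W_A$-stable. So the reflections in them generate a reflection group $R\leq W_G$ that is normal in $W_A$, and whose reflecting hyperplanes are exactly the singular ones. It permutes the connected components of their complement, which we call \emph{regions}, simply transitively (see \cite[Chapter 1]{Hum90}). Let $S\subseteq R$ be the set of reflections in the walls of the region containing $C_0$, and let $\Gamma$ be the stabilizer of this region in $W_A$. Then $(R,S)$ is a Coxeter system, $\Gamma$ normalizes $S$, and $W_A=R\rtimes\Gamma$.

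\begin{proposition}\label{prop:generic}
There are a homogeneous basis $(x_w)_{w\in W_A}$ of $\cH'_A$ and an algebra $\bg H_A$ over the polynomial ring $\cO[t]$, free with basis $(h_w)_{w\in W_A}$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Each $x_w$ has finite order, and $\Lambda:=\bigoplus_w\cO x_w$ is a ring containing $(\cO\wh N_\psi f)^L$.
\item For $G\leq J\leq A$, the $h_w$ with $w\in W_J$ span a subalgebra $\bg H_J$. Over $\KK$, it specializes to $\cH'_J$ at $t=0$ via $h_w\mapsto x_w$, and to $\cH_J$ at $t=\ell$ via $h_w\mapsto\tau(x_w)$.
\item For $\gamma\in\Gamma$, the element $h_\gamma$ has finite order and normalizes $\bg H_G$.
\end{enumerate}
\end{proposition}

\begin{proof}
For singular $\fh$ and $s=s_\fh$, write $y_\fh^2=c_s^2f$ with $c_s\in\KK^\times$. By Lemma \ref{lem:rankone}(b), we may take $c_s$ constant on $W_A$-conjugacy classes. Since $y_\fh/\ell$ is integral over $\cO$, we have $c_s\in\ell\cO$. Put $x_s:=y_\fh/c_s$. Then $x_s^2=f$, and $xx_sx^{-1}=x_{wsw^{-1}}$ for all $x\neq0$ of degree $w$.

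A braid relation of $(R,S)$ has the form $ws=s'w$, where $w$ is an alternating word. So the last equation shows that the $x_s$ with $s\in S$ satisfy the braid relations, and they define a homomorphism $r\mapsto x_r$ on $R$. Choose the $x_\gamma$ for $\gamma\in\Gamma$ so that $x_1=f$ and their factor set $\alpha$ consists of roots of unity, and put $x_{r\gamma}:=x_rx_\gamma$. Then $x_wx_{w'}$ is always a root of unity times $x_{ww'}$. The homogeneous components of an element of $(\cO\wh N_\psi f)^L$ are integral over $\cO$, hence lie in $\Lambda$. This proves (a).

Let $|w|$ be the number of singular hyperplanes separating $C_0$ from $wC_0$. This is the Coxeter length on $R$, and it is unchanged by multiplication with $\Gamma$ on either side. For $x,x'$ of degrees $w,w'$ we have $\tau(x)\tau(x')=j(C_0,wC_0)j(wC_0,ww'C_0)\,xx'$. So Lemma \ref{lem:trans} gives
\begin{equation}\label{eq:add}
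\tau(x)\tau(x')=\tau(xx')\qquad\text{if }|ww'|=|w|+|w'| .
\end{equation}
For $s=s_\fh\in S$, choose a chamber $C$ in the region of $C_0$ that has $\fh$ as a wall. Lemma \ref{lem:trans} applies whenever the middle chamber lies in the same region as one of the other two. Using this repeatedly, and then Lemma \ref{lem:rankone}(c), we find
\begin{equation}\label{eq:quad}
\begin{split}
\tau(x_s)^2&=j(C_0,sC_0)j(sC_0,C_0)=j(C_0,sC)j(sC,C_0)\\
&=j(C_0,C)\,j(C,sC)j(sC,C)\,j(C,C_0)\\
&=e+j(C_0,sC)j(sC,sC_0)\,y_\fh\;=\;e+c_s\tau(x_s).
\end{split}
\end{equation}

Now take the Iwahori-Hecke algebra of $(R,S)$ over $\cO[t]$, with basis $(h_r)_{r\in R}$ and quadratic relations
\[h_s^2=1+t\,(c_s/\ell)\,h_s\qquad(s\in S),\]
see \cite[7.1]{Hum90}. Let $\bg H_A$ be its crossed product with $\Gamma$, defined by $h_\gamma h_r=h_{\gamma r\gamma^{-1}}h_\gamma$ and $h_\gamma h_{\gamma'}=\alpha(\gamma,\gamma')h_{\gamma\gamma'}$, and put $h_{r\gamma}:=h_rh_\gamma$. The $x_w$ satisfy the defining relations at $t=0$. The $\tau(x_w)$ satisfy them at $t=\ell$, by \eqref{eq:add} and \eqref{eq:quad}. Both families are bases. Since $R\leq W_G\leq W_J$ and $W_G\lhd W_A$, statements (b) and (c) follow.
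\end{proof}

\subsection{Specialization and the Map $\Omega$}

Let $\cI$ be the integral closure of $\cO[t]$ in an algebraic closure $\ov{\KK(t)}$, and choose a maximal ideal $\mathfrak M$ of $\cI$ above $(\fm,t)$. By the going-down theorem, $\mathfrak M$ contains prime ideals above $(t)$ and above $(t-\ell)$. The quotient of $\cI$ by either of them is a domain integral over $\cO$, hence is $\cO$. We obtain $\cO$-algebra homomorphisms $\theta_0,\theta_\ell\colon\cI\to\cO$ with
\begin{equation}\label{eq:theta}
\theta_0(t)=0,\qquad\theta_\ell(t)=\ell,\qquad\theta_0(\mu)\equiv\theta_\ell(\mu)\ \text{ for all }\mu\in\cI .
\end{equation}

We use Tits' deformation theorem in the following form (see \cite[68.17, 68.20]{CR87}). Let $\bg H$ be an $\cO[t]$-algebra that is free of finite rank, and let $\theta\colon\cI\to\cO$ be an $\cO$-algebra homomorphism. Suppose that the $\KK$-algebra obtained by specializing $t$ to $\theta(t)$ is semisimple. Then $\ov{\KK(t)}\otimes\bg H$ is semisimple, its irreducible characters $\eta$ map $\bg H$ into $\cI$, and $\eta\mapsto\theta\eta$ is a bijection onto the irreducible characters of the specialized algebra. We call these $\eta$ the \emph{generic} characters of $\bg H$. The eigenvalues of any $h\in\bg H$ in $\eta$ lie in $\cI$. Taking traces of powers shows that $\theta$ maps them to the eigenvalues of the specialization of $h$ in $\theta\eta$.

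\begin{proof}[Proof of Theorem \ref{thm:bij}]
Let $X$ be a module affording $\psi$, and let $G\leq J\leq A$. Since $\KK Le$ is a matrix algebra with identity $e$, we have $e\,\KK J\,e\cong\KK Le\otimes\cH_J$. So $\cH_J$ is semisimple, and $Y\mapsto\Hom_L(X,eY)$ matches the simple $\KK J$-modules satisfying $eY\neq0$ with the simple $\cH_J$-modules. In the same way $\cH'_J$ is semisimple, and $Y'\mapsto\Hom_L(X,Y')$ matches the simple $\KK[\wh N\cap J]$-modules above $\psi$ with the simple $\cH'_J$-modules. These functors commute with restriction from $J$ to $G$ and from $\wh N\cap J$ to $N$, respectively.

Take $J=G$. The rule $\theta_\ell\eta\mapsto\theta_0\eta$ defines a bijection $\chi\mapsto\chi'$ from the constituents of $R_L^G(\psi)$ to the irreducible characters of $N$ above $\psi$. Comparing dimensions gives
\begin{equation}\label{eq:mult}
\langle{}^*\!R_L^G(\chi),\psi\rangle=\eta(1)=\langle\chi'|_L,\psi\rangle .
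\end{equation}

We check that this bijection commutes with $\wh N_\psi$. As $N_\psi$ acts trivially on both sides, it suffices to consider $a\in\wh N_\psi$ with $\gamma:=aL\in\Gamma$. Let $Y$ be a $G$-submodule of a $\KK A$-module, affording $\chi$. The unit $\tau(x_\gamma)$ of $\cH_A$ lies in $a\,\KK G$, so it maps $eY$ injectively and $L$-linearly into $e(aY)$. Hence the action of $a$ on characters corresponds to twisting simple $\cH_G$-modules by conjugation with $\tau(x_\gamma)$. On the local side it corresponds in the same way to conjugation with $x_\gamma$. Both automorphisms are specializations of conjugation with $h_\gamma$ on $\bg H_G$, which proves the claim.

We now let $\psi$ run over representatives of the $\wh N$-orbits in $\cusp(L)$ and extend by conjugation. This gives an $\wh N$-equivariant bijection $\Omega\colon\Irr(G,L)\to\Irr(N,L)$. Statements (a)--(c) are invariant under $\wh N$, so we may assume that $\chi$ occurs in $R_L^G(\psi)$. Both sides of (a) are multiples of the sum over the $N$-orbit of $\psi$, so (a) follows from \eqref{eq:mult}. Also (c) follows from (b) and (B1).

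It remains to prove (b). Take $J=A_\chi$, and let $\eta$ be the generic character of $\bg H_J$ for which $\theta_\ell\eta$ corresponds to $\xi$. Let $\xi'\in\Irr(\wh N_\chi)$ correspond to $\theta_0\eta$. Since $\xi|_G=\chi$, the restriction of $\eta$ to $\bg H_G$ is the generic character belonging to $\chi$. So $\chi'$ occurs exactly once in $\xi'|_N$. As $\wh N_\chi$ fixes $\chi'$, Clifford's theorem gives $\xi'|_N=\chi'$.

Let $c\in\Cent_A(G)$. Then $c\in\wh N_\psi\cap J$, and $c$ fixes every chamber, so $\gamma:=cL\in\Gamma$. We have $cf=\zeta x_\gamma$ for some root of unity $\zeta$. The element $\zeta h_\gamma$ specializes to $cf$ and to $\tau(cf)=ce$, which act by the scalars $\omega_{\xi'}(c)$ and $\omega_\xi(c)$. Its eigenvalues in $\eta$ are roots of unity, hence are fixed by $\theta_0$ and $\theta_\ell$. So the two scalars are equal.

Finally let $\sigma\in(\cO J)^G$. Then $\sigma e\in\cH_J$ and $\Br_Z(\sigma)f\in\cH'_J$. By Schur's lemma for $G$ and for $N$, they act by the scalars $\omega_\xi(\sigma)$ and $\omega_{\xi'}(\Br_Z(\sigma))$. The difference $\sigma-\Br_Z(\sigma)$ is an $\cO$-linear combination of sums over $Z$-orbits of length divisible by $\ell$. So Lemma \ref{lem:support}(a) and (b) give
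\[\sigma e=e\sigma e=e_U\big(\Br_Z(\sigma)f+\ell x\big)e_U\qquad\text{with }x\in\cO\wh N_\psi f .\]
Here $x$ commutes with $L$ by Lemma \ref{lem:support}(c). Thus $x$ and $\Br_Z(\sigma)f=f\Br_Z(\sigma)f$ both lie in $\Lambda$. Since $v\in1+\ell\cO$, it follows that
\[\sigma e=\tau(\sigma')\qquad\text{for some }\ \sigma'=\sum_{w\in W_J}\lambda_wx_w\in\Br_Z(\sigma)f+\ell\Lambda .\]
Let $\mu\in\cI$ be an eigenvalue of $\sum\lambda_wh_w\in\bg H_J$ in $\eta$. Then $\theta_\ell(\mu)=\omega_\xi(\sigma)$. On the other hand $\theta_0(\mu)\in\omega_{\xi'}(\Br_Z(\sigma))+\ell\cO$, because the elements of $\Lambda$ are integral over $\cO$. Now \eqref{eq:theta} completes the proof.
\end{proof}

\section{Height-Zero Characters in Type ${\sf C}_n$}\label{sec:height}

We next show that for symplectic groups, $\Omega$ restricts to the bijection required by the inductive conditions (see Corollary \ref{cor:map}).

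\subsection{Character Values Modulo $\ell$}

\begin{lemma}\label{lem:brauer}
Let $X$ be a finite group, $\chi\in\Irr(X)$, and $D$ a defect group of $b_X(\chi)$. Then $\chi$ has height zero if and only if $\chi(g)\not\equiv0$ for some $g\in\Cent_X(D)$. For any such $g$, the group $D$ is a Sylow $\ell$-subgroup of $\Cent_X(g)$.
\end{lemma}

\begin{proof}
If $\chi$ has height zero, take $g$ as in (B3). Conversely, let $g\in\Cent_X(D)$ with $\chi(g)\not\equiv0$. Since $[X:\Cent_X(g)]\,\chi(g)/\chi(1)\in\cO$, we have
\[\chi(1)_\ell\leq[X:\Cent_X(g)]_\ell\leq[X:D]_\ell\leq\chi(1)_\ell ,\]
so all these numbers are equal.
\end{proof}

\begin{lemma}\label{lem:cong}
In the framework of Section \ref{sec:bij}, we have $\chi(g)\equiv{}^*\!R_L^G(\chi)(g)$ for all $\chi\in\Irr(G)$ and $g\in L$. In particular, if $\chi\in\Irr(G,L)$, then $\chi$ and $\Omega(\chi)$ are congruent on $L$.
\end{lemma}

\begin{proof}
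We have ${}^*\!R_L^G(\chi)(g)=|U|^{-1}\sum_{u\in U}\chi(ug)$, and $|U|$ is a power of $q\equiv1$. The function $u\mapsto\chi(ug)$ is constant on the orbits of the $\ell$-group $Z$ on $U$, and by \eqref{eq:cent} the only fixed point is $u=1$. The last statement follows from Theorem \ref{thm:bij}(a).
\end{proof}

\subsection{Recovering $L$ from a Defect Group}

From now on, $\bg G$ is the symplectic group of a space $V$ of dimension $2n$ over $\F_q$, where $n$, $q$ and $\ell$ are as in Theorem \ref{thm:main}. Its split Levi subgroups are the stabilizers of the summands of decompositions
\[V=V_0\perp(V_1\oplus V_{-1})\perp\dots\perp(V_r\oplus V_{-r}),\]
where the $V_{\pm i}$ with $i\geq1$ are non-zero and totally isotropic. Thus $L=\Sp(V_0)\times\prod_{i=1}^r\GL(V_i)$, and $Z_L\cong\F_\ell^{\,r}$ consists of the scalars of order dividing $\ell$ in the factors $\GL(V_i)$.

\begin{lemma}\label{lem:typeC}
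\begin{enumerate}[label=(\alph*)]
\item The centralizer in $\bg G$ of an elementary abelian $\ell$-subgroup of $G$ is a split Levi subgroup.
\item Every split Levi subgroup $\bg L$ satisfies \eqref{eq:cent}, and $N/L$ acts faithfully on $Z_L\cong\F_\ell^{\,r}$ by signed permutation matrices.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\ell\mid q-1$, an elementary abelian $\ell$-subgroup is diagonalizable over $\F_q$. Its weight spaces for $\lambda$ and $\lambda'$ are orthogonal unless $\lambda\lambda'=1$. Since $\ell$ is odd, $\lambda\neq\lambda^{-1}$ for $\lambda\neq1$, and (a) follows. The weight spaces of $Z_L$ are the $V_i$. The group $N$ permutes them, fixing $V_0$ and respecting the pairs $\{V_i,V_{-i}\}$. This gives (b).
\end{proof}

Consequently Theorem \ref{thm:bij}, with $K=1$, and Lemma \ref{lem:cong} apply to any inclusion $L_1\leq L$ of split Levi subgroups of $G$, with $L$ in the role of the ambient group.

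\begin{proposition}\label{prop:height}
Let $L$ be a split Levi subgroup of $G$, let $Z=Z_L$, and let $\Omega$ be as in Theorem \ref{thm:bij}. Suppose that $\chi\in\Irr(G,L)$ has height zero, and let $D$ be a defect group of $b_N(\Omega(\chi))$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\Omega(\chi)$ has height zero;
\item every element of order $\ell$ in $D\cap L$ lies in $Z$;
\item $Z\lhd D$, and $Z$ contains every elementary abelian normal subgroup of $D$;
\item $D$ is a defect group of $b_G(\chi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{thm:bij}(c) and (B2), we have $Z\leq D\leq D_1$ for some defect group $D_1$ of $b_G(\chi)$. Using Lemma \ref{lem:brauer}, choose $g\in\Cent_G(D_1)$ with $\chi(g)\not\equiv0$. Then $g\in\Cent_G(Z)=L$, so $\Omega(\chi)(g)\not\equiv0$ by Lemma \ref{lem:cong}. Now Lemma \ref{lem:brauer} gives (a), and shows that $D$ is a Sylow $\ell$-subgroup of $\Cent_N(g)$. In particular
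\begin{equation}\label{eq:D}
D=D_1\cap N=\NNN_{D_1}(Z).
\end{equation}

(b) Some irreducible constituent $\psi$ of $\Omega(\chi)|_L$ satisfies $\psi(g)\not\equiv0$. As $\psi$ is cuspidal, Lemma \ref{lem:cong} shows that $g$ lies in no proper split Levi subgroup of $L$. If $x\in D\cap L$ has order $\ell$, then $\Cent_{\bg G}(\langle Z,x\rangle)$ is a split Levi subgroup of $\bg L$ containing $g$. So it equals $\bg L$, and $x\in Z$.

(c) We have $Z\lhd D$ because $D\leq N$. If $x$ lies in an elementary abelian normal subgroup of $D$, then $[[Z,x],x]=1$, that is, $(x-1)^2=0$ on $Z\cong\F_\ell^{\,r}$. A signed permutation matrix of order $\ell$ contains an $\ell$-cycle, so its minimal polynomial has degree at least $\ell\geq3$. Hence $x$ centralizes $Z$. Then $x\in D\cap L$, and $x\in Z$ by (b).

(d) By (c), $Z$ is characteristic in $D$. So \eqref{eq:D} gives $\NNN_{D_1}(D)=D$, which forces $D=D_1$.
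\end{proof}

\begin{corollary}\label{cor:map}
Let $D$ be a defect group of a block of $G$. Then $D$ has a largest elementary abelian normal subgroup $Z$, and $Z=Z_L$ for $L:=\Cent_G(Z)$. Any bijection $\Omega$ as in Theorem \ref{thm:bij} for this $L$ restricts to a bijection
\[\Irr_0(G\mid D)\longrightarrow\Irr_0(N\mid D).\]
\end{corollary}

\begin{proof}
The set $\Irr_0(G\mid D)$ is not empty. Let $\chi$ belong to it, and choose $L$ with $\chi\in\Irr(G,L)$. After replacing $L$ by a conjugate, Proposition \ref{prop:height} with $K=1$ shows that $Z:=Z_L$ is the largest elementary abelian normal subgroup of $D$, and that $Z$ contains the elements of order $\ell$ in $D\cap L$. So $L=\Cent_G(Z)$ does not depend on $\chi$, and we have $\NNN_G(D)\leq N$ and $\Cent_G(D)\leq L$.

Now let $\Omega$ be any bijection as in Theorem \ref{thm:bij} for $L$. By Proposition \ref{prop:height}, $\Omega(\chi)\in\Irr_0(N\mid D^g)$ for some $g\in G$, and $Z$ is the largest elementary abelian normal subgroup of $D^g$. Hence $Z^g=Z$, so $g\in N$ and $\Omega(\chi)\in\Irr_0(N\mid D)$.

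Conversely, let $\chi'\in\Irr_0(N\mid D)$. By (B4), some constituent $\psi$ of $\chi'|_L$ lies in a block with defect group $D\cap L$. Choose a split Levi subgroup $L_1\leq L$ with $\psi\in\Irr(L,L_1)$. By Theorem \ref{thm:bij}(c) for $L_1\leq L$ and (B2), we may conjugate $L_1$ in $L$ so that $Z_{L_1}\leq D\cap L$. Then $Z_{L_1}\leq Z$, so $L_1=L$ and $\psi$ is cuspidal. Therefore $\chi'=\Omega(\chi)$ for some $\chi\in\Irr(G,L)$. By (B2), the block $b_G(\chi)=b_N(\chi')^G$ has defect group $D$. Finally, $\chi$ and $\chi'$ are congruent on $\Cent_G(D)\leq L$ by Lemma \ref{lem:cong}, so $\chi$ has height zero by Lemma \ref{lem:brauer}.
\end{proof}

\section{The Inductive Conditions and the Choice of $K$}\label{sec:iam}

We use the formulation of the conditions in terms of ordinary characters given in \cite[2.1, 2.2]{CS15}. Let $G$ be the universal covering group of a non-abelian simple group. The conditions of \cite[7.2]{Sp13} hold for $\ell$ provided that every non-central radical $\ell$-subgroup $D$ of $G$ satisfies the following.
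\begin{enumerate}[label=(\roman*)]
\item There is an $\Aut(G)_D$-stable subgroup $M$ with $\NNN_G(D)\leq M\lneq G$.
\item There is an $\Aut(G)_D$-equivariant bijection $\Omega\colon\Irr_0(G\mid D)\to\Irr_0(M\mid D)$ such that $\chi$ and $\Omega(\chi)$ lie above the same character of $\Zent(G)$, and $b_M(\Omega(\chi))^G=b_G(\chi)$.
\item Let $\chi\in\Irr_0(G\mid D)$, and let bars denote images modulo $\ker(\chi)\cap\Zent(G)$. There is a finite group $A(\chi)\rhd\ov G$ with $\Cent_{A(\chi)}(\ov G)=\Zent(A(\chi))$ and $A(\chi)/\Zent(A(\chi))\cong\Aut(G)_\chi$. Moreover $\chi$ and $\Omega(\chi)$, viewed on $\ov G$ and $\ov M$, have extensions $\xi$ to $A(\chi)$ and $\xi'$ to $\ov M\NNN_{A(\chi)}(\ov D)$ that lie above the same character of $\Zent(A(\chi))$ and satisfy
\[b_{I'}(\xi'|_{I'})^{I}=b_I(\xi|_I)\qquad\text{whenever }\ \ov G\leq I\leq A(\chi)\ \text{ and }\ I'=\ov M\NNN_I(\ov D).\]
\end{enumerate}

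For odd $q$ and $n\geq2$, the group $G=\Sp_{2n}(q)$ is the universal covering group of $\PSp_{2n}(q)$. Write $G$ in a symplectic basis and let $\bg T$ be the diagonal torus. Let $K_0\leq\Aut(G)$ be generated by the automorphisms of $\F_q$, acting on matrix entries, and by conjugation with the similitudes $\operatorname{diag}(I_n,cI_n)$ for $c\in\F_q^\times$. Then $\Aut(G)=\operatorname{Inn}(G)K_0$. For these facts see \cite[2.5 and 6.1]{GLS98}. The group $K_0$ stabilizes every root subgroup and every subgroup of $T$. The following general device provides the extensions assumed in Theorem \ref{thm:bij}.

\begin{lemma}\label{lem:K}
There is a finite group $K$ with a surjection onto $K_0$ such that every $\chi\in\Irr(G)$ extends to $G\rtimes K_\chi$.
\end{lemma}

\begin{proof}
Write $K_0=F/F_0$ with $F$ free of finite rank. Let $F_1$ be generated by the commutators and the $|G|$-th powers of elements of $F_0$. As $F_0$ is finitely generated, $K:=F/F_1$ is finite. Let $\rho$ be a representation affording $\chi$. The stabilizer $F_\chi$ is a free group, so $\rho$ extends to $G\rtimes F_\chi$ by sending each free generator to an intertwining matrix of determinant $1$. The elements of $F_0$ centralize $G$, so they act by scalars of order dividing $\chi(1)$. Hence $F_1$ acts trivially.
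\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $G=\Sp_{2n}(q)$, let $K$ be as in Lemma \ref{lem:K}, and let $A=G\rtimes K$. Then $A$ induces all automorphisms of $G$. Let $D$ be a non-central radical $\ell$-subgroup of $G$. If $D$ is not a defect group of any block of $G$, take $M=\NNN_G(D)$. Both sets in (ii) are then empty, by Brauer's first main theorem.

Otherwise let $Z$, $L$ and $N$ be as in Corollary \ref{cor:map}. After conjugating $D$, we may assume that $\bg T\leq\bg L$, so that Theorem \ref{thm:bij} applies to $A$. Since $Z$ is a non-trivial characteristic subgroup of $D$, the group $M:=N=\NNN_G(Z)$ satisfies (i), and $\NNN_A(D)\leq\wh N$. Condition (ii) now follows from Theorem \ref{thm:bij} and Corollary \ref{cor:map}.

For (iii), let $\chi\in\Irr_0(G\mid D)$, and take $\xi\in\Irr(A_\chi)$ and $\xi'\in\Irr(\wh N_\chi)$ as in Theorem \ref{thm:bij}(b). The normal subgroup $Q:=\ker(\xi)\cap\Cent_A(G)$ of $A_\chi$ also lies in $\ker(\xi')$. Put $A(\chi):=A_\chi/Q$, and use bars for images in this group. Note that $Q\cap G=\ker(\chi)\cap\Zent(G)$ has order at most $2$. As $G$ is perfect, the centralizer of $\ov G$ in $A(\chi)$ is $\Cent_A(G)/Q$. This group acts faithfully by scalars in $\xi$, so it is the centre of $A(\chi)$, and the quotient by it is $\Aut(G)_\chi$. By Theorem \ref{thm:bij}(b), $\xi$ and $\xi'$ lie above the same character of this centre.

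Let $G\leq J\leq A_\chi$ with $Q\leq J$. For any $\ell$-subgroup $Y$ of $G$ we have $YQ\cap G=Y\times(Q\cap G)$. So $\NNN_J(Y)$ and $\Cent_J(Y)$ are the full preimages of $\NNN_{\ov J}(\ov Y)$ and $\Cent_{\ov J}(\ov Y)$. The group $\NNN_J(Z)=\wh N\cap J$ fixes $\Omega(\chi)$, so it permutes the defect groups of $b_N(\Omega(\chi))$. The Frattini argument gives $\NNN_J(Z)=N\NNN_J(D)$, and therefore
\[\NNN_{\ov J}(\ov Z)=\ov N\NNN_{\ov J}(\ov D).\]
For $J=A_\chi$, this shows that $\xi'$ is defined on the group required in (iii).

It remains to compare blocks. For $a\in J$, the $G$-conjugacy class of $a$ maps onto the $\ov G$-conjugacy class of $\ov a$. The fibres have a common size, which is at most $|Q\cap G|\leq2$ and hence a unit in $\cO$. So every element of $\Zent(\cO\ov J)$ is the image $\ov\sigma$ of some $\sigma\in(\cO J)^G$. By the previous paragraph, $\Br_{\ov Z}(\ov\sigma)$ is the image of $\Br_Z(\sigma)$. Theorem \ref{thm:bij}(b) now gives
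\[\omega_\xi(\ov\sigma)\equiv\omega_{\xi'}\big(\Br_{\ov Z}(\ov\sigma)\big).\]
By (B1), this is the equality of blocks in (iii) for $I=\ov J$, and the proof is complete.\qed

\end{document}
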